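\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lleft}{(\!(}
\newcommand{\rright}{)\!)}
\newcommand{\abs}{\operatorname{Abs}}
\newcommand{\mov}{\operatorname{Mov}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Shellability of the absolute order]{Shellability of the absolute order and a question of Reiner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute orders on the symmetric group $S_n$ and the hyperoctahedral group $B_n$ are shown to be vertex decomposable, and hence shellable. The same holds for the order ideal generated by the Coxeter elements of $B_n$. This leads to a classification of the finite Coxeter groups whose absolute order is Cohen-Macaulay. In contrast, it is proved that for every $n\ge 4$ the order ideal generated by the Coxeter elements of $D_n$ is not Cohen-Macaulay, which settles a question of Reiner. Finally, the homotopy type of the proper part of the absolute order on $B_n$ is determined.
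\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

A finite Coxeter group $W$ is generated by the set of all its reflections. The corresponding word length gives rise to a graded partial order $\abs(W)$ on $W$, the absolute order, in which the identity $e$ is the smallest element. The interval below a Coxeter element is the lattice of noncrossing partitions of $W$ (see \cite{arm}), which is shellable by a theorem of Athanasiadis, Brady and Watt \cite{abw}. We write $\J(W)$ for the union of these intervals over all Coxeter elements of $W$. Thus $\J(S_n)=\abs(S_n)$, while in general $\J(W)$ is a proper order ideal of $\abs(W)$.

This paper concerns the global topology of these two posets. Reiner \cite[Problem 3.1]{aim} and Athanasiadis asked when $\abs(W)$ is Cohen-Macaulay or shellable; see also \cite[Problem 3.3.7]{wa}. Having found by computer that $\abs(D_4)$ is not Cohen-Macaulay, Reiner asked whether $\J(W)$ always is. The following results are due to Athanasiadis and Kallipoliti for $S_n$ and to Kallipoliti for $B_n$.

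\begin{theorem}[\cite{ak,ka}]\label{old}
The posets $\abs(S_n)$ and $\J(B_n)$ are homotopy Cohen-Macaulay.
\end{theorem}

Kallipoliti also proved that the closed intervals of $\abs(B_n)$ are shellable. Recently, Cainelli, Paolini and Zaccaria \cite{cpz} established EL-shellability of the intervals below quasi-Coxeter elements, outside types $E_7$ and $E_8$. Results on closed intervals do not decide the three problems left open in \cite{ka}: whether $\abs(S_n)$ is shellable, whether $\abs(B_n)$ is Cohen-Macaulay (see also \cite{hlr}), and whether $\J(W)$ is Cohen-Macaulay for all $W$. We solve all three.

For $k\ge1$, let $\J_{n,k}$ be the order ideal of $\abs(B_n)$ formed by the elements with at most $k$ balanced cycles. Then $\J_{n,1}=\J(B_n)$, and $\J_{n,k}=\abs(B_n)$ for $k\ge n$. Since vertex decomposability implies shellability, which implies homotopy Cohen-Macaulayness, our first result both strengthens and extends Theorem \ref{old}.

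\begin{theorem}\label{thvd}
The posets $\abs(S_n)$ and $\J_{n,k}$ are vertex decomposable for all $n,k\ge1$. In particular, $\abs(S_n)$, $\abs(B_n)$ and $\J(B_n)$ are shellable.
\end{theorem}

\begin{theorem}\label{thclass}
For a finite Coxeter group $W$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\abs(W)$ is vertex decomposable;
\item[(ii)] $\abs(W)$ is shellable;
\item[(iii)] $\abs(W)$ is Cohen-Macaulay over some field;
\item[(iv)] every irreducible component of $W$ is of type $A$, of type $B$, or dihedral.
\end{enumerate}
\end{theorem}

Reiner's question on $\J(W)$ has a negative answer, throughout type $D$.

\begin{theorem}\label{thD}
For every $n\ge4$ we have
\[\widetilde H_{n-2}\bigl(\J(D_n)\sm\{e\};\Q\bigr)\neq0.\]
Consequently, $\J(D_n)$ is not Cohen-Macaulay over any field.
\end{theorem}

By Theorem \ref{thvd}, the poset $\abs(B_n)\sm\{e\}$ has the homotopy type of a wedge of $(n-1)$-dimensional spheres. The next formula, a counterpart of those for $\abs(S_n)$ and $\J(B_n)$ in \cite{ak,ka}, gives their number. For $n=2,3,4,5$ there are $6$, $112$, $2940$ and $99648$ spheres.

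\begin{theorem}\label{theuler}
With $C(t)=(1-\sqrt{1-4t})/(2t)$, the reduced Euler characteristics satisfy
\[\sum_{n\ge1}(-1)^n\,\tilde\chi\bigl(\abs(B_n)\sm\{e\}\bigr)\frac{t^n}{n!}
=1-\frac{\sqrt{C(2t)}\,\exp\{-2t\,C(2t)\}}{(1-8t)^{1/8}}.\]
\end{theorem}

We also show that, from rank three on, the posets of Theorem \ref{thvd} with a maximum element adjoined admit no EL-labeling (Proposition \ref{nocl}), and that $\J(H_3)$ is homotopy Cohen-Macaulay (Proposition \ref{h3}). We do not decide whether $\J(W)$ is Cohen-Macaulay for the five groups $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$.

Section \ref{pre} collects background material. Theorem \ref{thvd} is proved in Section \ref{shell}. The proof uses the projection maps of \cite{ka}, but replaces the fiber theorem applied there by an explicit order in which vertices are removed. Theorems \ref{thclass} and \ref{thD} are proved in Section \ref{cm} and Theorem \ref{theuler} in Section \ref{euler}. The Appendix contains the proof of a lemma on the symmetric group which is needed for Theorem \ref{thD}.

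\section{Preliminaries}\label{pre}

\subsection{Partial orders and simplicial complexes}
All posets are finite and all subposets are induced. Topological terms applied to a poset $P$ refer to its order complex $\Delta(P)$; see \cite{wa} for undefined terminology. We call $P$ \emph{graded of rank $d$} if $\Delta(P)$ is pure of dimension $d$. If $P$ has a minimum element $\hat0$, we put $\bar P=P\sm\{\hat0\}$. For $I\subseteq P$ and $w\in P$ we write $I_{<w}=\{v\in I:v<w\}$, and similarly $I_{\le w}$, $I_{>w}$ and $I_{\ge w}$.

A complex is \emph{Cohen-Macaulay} over a field if the link of each face, including the empty one, has no reduced homology below its dimension. It is \emph{homotopy Cohen-Macaulay} if each link of dimension $m$ is $(m-1)$-connected. A pure complex $\Delta$ is \emph{vertex decomposable} if it is a simplex (possibly empty), or if it has a vertex whose link and deletion are vertex decomposable, the deletion having the same dimension as $\Delta$.

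\begin{lemma}[{\cite[Section 2]{pb}}]\label{pb}
Vertex decomposable complexes are shellable. Links and joins of vertex decomposable complexes are vertex decomposable.
\end{lemma}

In particular, if $P$ is vertex decomposable, then so are its closed intervals and the posets $P_{<w}$, $P_{\le w}$, $P_{>w}$ and $P_{\ge w}$.

\subsection{The absolute length and absolute order}
Let $W$ act on a Euclidean space as a reflection group. The \emph{absolute length} $\ell(w)$ is the least number of reflections with product $w$, and $u\preceq w$ in $\abs(W)$ means that $\ell(u)+\ell(u^{-1}w)=\ell(w)$. As $\ell$ is a class function, $u^{-1}w$ may be replaced here by $wu^{-1}$, and $W$ acts on $\abs(W)$ by conjugation. The \emph{moved space} $\mov(w)$ is the image of $w-1$, that is, the orthogonal complement of the fixed space of $w$. The following facts are due to Carter \cite{car} and to Brady and Watt \cite{bw}; see also \cite[Sections 2.4 and 2.5]{arm}.

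\begin{lemma}\label{mov}
Let $u,v,w\in W$.
\begin{enumerate}
\item[(i)] We have $\ell(w)=\dim\mov(w)$. A product of $m$ reflections has length $m$ if and only if their roots are linearly independent.
\item[(ii)] A reflection lies below $w$ if and only if its root lies in $\mov(w)$.
\item[(iii)] If $u,v\preceq w$, then $u\preceq v$ if and only if $\mov(u)\subseteq\mov(v)$.
\item[(iv)] If $u\preceq w$, then left multiplication by $u^{-1}$ is an isomorphism from $[u,w]$ to $[e,u^{-1}w]$.
\end{enumerate}
\end{lemma}

\subsection*{The classical groups}
The group $B_n$ consists of the signed permutations of $\{\pm1,\dots,\pm n\}$, composed from right to left. It acts on $\mathbb R^n$ by $w(\varepsilon_i)=\varepsilon_{w(i)}$, where $\varepsilon_{-i}=-\varepsilon_i$. Each element is a product of disjoint \emph{paired} and \emph{balanced} cycles, written respectively as
\begin{align*}
\lleft a_1,\dots,a_m\rright&=(a_1\ \cdots\ a_m)(-a_1\ \cdots\ {-a_m}),\\
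[a_1,\dots,a_m]&=(a_1\ \cdots\ a_m\ {-a_1}\ \cdots\ {-a_m}).
\end{align*}
Its length is $n$ minus the number of its paired cycles, fixed points included. We regard $S_n$ as a subgroup of $B_n$. The subgroup $D_n$ consists of the elements with an even number of balanced cycles. The absolute orders of both subgroups are induced from $\abs(B_n)$. The Coxeter elements of $B_n$ are the cycles $[a_1,\dots,a_n]$, and those of $D_n$ are the products $[a_1,\dots,a_{n-1}][a_n]$.

Going up by a covering relation of $\abs(B_n)$ has one of two effects \cite[Section 2.2]{ka}. Either a paired cycle is merged into another cycle, which keeps its kind, or a paired cycle is turned into one or two balanced cycles. Thus balanced cycles can grow, but they never split, merge with each other or disappear. It follows that $\J_{n,k}$ is an order ideal and that it is graded of rank $n$.

\subsection*{Projections}
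Following \cite{ka}, let $\pi_i(w)$ be obtained from $w\in B_n$ by removing $\pm i$ from its cycle and making $i$ a fixed point. The maps $\pi_1,\dots,\pi_n$ commute and preserve $S_n$. We identify $B_{n-1}$ with the stabilizer of $n$.

\begin{lemma}\label{proj}
Let $w\in B_n$.
\begin{enumerate}
\item[(i)] If $w(i)\ne i$, then $w$ covers $\pi_i(w)=tw$, where $t$ is the reflection with $t(i)=w(i)$.
\item[(ii)] $\pi_i(w)$ is the largest element of $[e,w]$ which fixes $i$. In particular, $\pi_i$ is order preserving.
\item[(iii)] Let $t$ be a paired reflection which moves $n$. Then $v\mapsto tv$ is an isomorphism from $\abs(B_{n-1})$ to $\{w:w(n)=t(n)\}$, with inverse $\pi_n$. It raises the length by one and preserves the number of balanced cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (i) is immediate. The root of $t$ is proportional to $w(\varepsilon_i)-\varepsilon_i$, so $t\preceq w$ and $w$ covers $tw$. Comparing dimensions gives $\mov(\pi_i(w))=\mov(w)\cap\varepsilon_i^\perp$, so (ii) follows from Lemma \ref{mov} (iii). Part (iii) follows from (i) and the identity $(tv)^{-1}(tv')=v^{-1}v'$.
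\end{proof}

\section{Shellability}\label{shell}

The proof of Theorem \ref{thvd} rests on two lemmas about general posets.

\begin{lemma}\label{shed}
Let $P$ be a graded poset of rank $d$ with a minimum element and rank function $\rho$. Let $I\subseteq P$ be vertex decomposable of rank $d$. Suppose that for each $w\in P\sm I$,
\begin{enumerate}
\item[(a)] $I_{<w}$ is vertex decomposable of rank $\rho(w)-1$, and
\item[(b)] $P_{\ge w}$ is vertex decomposable.
\end{enumerate}
Then $P$ is vertex decomposable.
\end{lemma}

\begin{proof}
List the elements $w_1,\dots,w_m$ of $P\sm I$ by weakly decreasing rank and put $\Delta_j=\Delta(I\cup\{w_1,\dots,w_j\})$. The deletion of $w_j$ from $\Delta_j$ is $\Delta_{j-1}$. The link of $w_j$ in $\Delta_j$ is the join of $\Delta(I_{<w_j})$ and $\Delta(P_{>w_j})$, which is vertex decomposable of dimension $d-1$. By induction, each $\Delta_j$ is pure of dimension $d$ and vertex decomposable.
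\end{proof}

\begin{lemma}\label{prod}
If $P$ and $Q$ are vertex decomposable posets with minimum elements, then $P\times Q$ is vertex decomposable.
\end{lemma}

\begin{proof}
We use induction on $|P|+|Q|$ and may assume that $|P|,|Q|\ge2$. Suppose that one factor, say $P$, is not a chain. Then there is an element $x\ne\hat0$ such that $P\sm\{x\}$ is vertex decomposable of the same rank as $P$, and we put $I=(P\sm\{x\})\times Q$. If both factors are chains, we let $x$ be the maximum of $P$ and let $I$ consist of $(P\sm\{x\})\times Q$ and the maximum of $P\times Q$.

In both cases $I$ has the same rank as $P\times Q$ and is vertex decomposable by induction. An element outside $I$ has the form $w=(x,q)$, and
\[I_{<w}=P_{<x}\times Q_{\le q},\qquad (P\times Q)_{\ge w}=P_{\ge x}\times Q_{\ge q}.\]
These posets are vertex decomposable by induction, so Lemma \ref{shed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thvd}]
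Let $P_n$ denote $\abs(S_n)$ for all $n$, or $\J_{n,k}$ for all $n$ and a fixed $k$. The poset $P_1$ is a chain. Let $n\ge2$, put $P=P_n$ and $\pi=\pi_n$, and assume that $P_{n-1}$ is vertex decomposable. Note that the rank of $P$ exceeds that of $P_{n-1}$ by one.

We show by descending induction on $\ell(u)$ that $P_{\ge u}$ is vertex decomposable for all $u\in P$. The theorem is the case $u=e$. If $u=[1][2]\cdots[n]$, then $P_{\ge u}$ is a point. Otherwise, after conjugating by a permutation, we may assume that $u(n)\ne-n$. The poset
\[Q=(P_{n-1})_{\ge\pi(u)}\]
is vertex decomposable. We will apply Lemma \ref{shed} to $P_{\ge u}$ and a subposet $I$ containing $u$. Condition (b) then holds by the descending induction.

\smallskip
\noindent\textbf{Case 1:} $u(n)\ne n$. Let $t=\lleft n,u(n)\rright$ and
\[I=tQ=\{w\in P_{\ge u}:w(n)=u(n)\}.\]
By Lemma \ref{proj} (iii) we have $I\cong Q$. Since $\ell(\pi(u))=\ell(u)-1$, this poset has the same rank as $P_{\ge u}$.

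Let $w\in P_{\ge u}\sm I$. The isomorphism $[u,w]\to[e,u^{-1}w]$ carries $I_{<w}$ to the set of elements which fix $n$. Since $u^{-1}w$ moves $n$, Lemma \ref{proj} shows that
\[I_{<w}=[u,\,u\,\pi(u^{-1}w)].\]
This is a closed interval of $I$ of rank $\ell(w)-\ell(u)-1$, so condition (a) holds.

\smallskip
\noindent\textbf{Case 2:} $u(n)=n$. Let $s=\lleft n-1,n\rright$ and
\[I=Q\cup sQ=\{w\in P_{\ge u}:w(n)\in\{n-1,n\}\}.\]
For $v,v'\in Q$, Lemma \ref{proj} shows that $sv\not\preceq v'$ and that each of the relations $v\preceq sv'$ and $sv\preceq sv'$ is equivalent to $v\preceq v'$. Hence $I$ is the product of $Q$ with a two element chain. It has the same rank as $P_{\ge u}$ and is vertex decomposable by Lemma \ref{prod}.

Let $w\in P_{\ge u}\sm I$ and $y=\pi(w)$. Then $Q_{<w}=[u,y]$ is a closed interval of $Q$ of rank $\ell(w)-\ell(u)-1$. This proves (a) if no element of $sQ$ lies below $w$.

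Suppose that some element of $sQ$ lies below $w$. Then $s\preceq w$, so $w$ covers $sw$. Put $z=\pi(sw)$. We have $z\preceq y$, and $\ell(z)=\ell(w)-2$ because $sw$ moves $n$. For $v\in Q$,
\[sv\preceq w\iff \ell(v)+1+\ell(v^{-1}sw)=\ell(w)\iff v\preceq sw\iff v\preceq z.\]
Therefore
\[R:=I_{<w}=[u,y]\cup s[u,z].\]
This is the order ideal of $I$ generated by $y$ and $sz$. Both have length $\ell(w)-1$, so $R$ is graded of the rank required in (a). We apply Lemma \ref{shed} once more, to $R$ and its subposet $[u,y]$. For $v\in[u,z]$ we have $[u,y]_{<sv}=[u,v]$ and $R_{\ge sv}\cong[v,z]$. These are closed intervals of $Q$, and the first has the required rank. Thus $R$ is vertex decomposable, and (a) holds.
\end{proof}

We now explain why the usual method of lexicographic labelings does not apply. The first examples of shellable posets which are not CL-shellable were constructed by Vince and Wachs \cite{vw} and by Walker \cite{wal}. The absolute order provides a natural infinite family.

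\begin{propo}\label{nocl}
Let $P$ be $\abs(S_n)$ with $n\ge4$, or $\J_{n,k}$ with $n\ge3$. The poset obtained from $P$ by adjoining a maximum $\hat1$ is not CL-shellable, and hence not EL-shellable.
\end{propo}

\begin{proof}
A CL-shellable poset has a recursive atom ordering $a_1,a_2,\dots$ \cite[Theorem 3.2]{bjw}. We use two consequences of the definition.
\begin{enumerate}
\item[(1)] Every upper bound of $a_1$ and $a_2$ lies weakly above an element which covers both.
\item[(2)] The interval $[a_2,\hat1]$ has a recursive atom ordering in which the atoms covering $a_1$ come first.
\end{enumerate}
Suppose that the reflections $a_1,a_2$ are disjoint and not both balanced. Then $a_1a_2$ is the only element covering both. Up to conjugation, $\{a_1,a_2\}$ is $\{\lleft1,2\rright,\lleft3,4\rright\}$ or $\{\lleft1,2\rright,[3]\}$. The element $\lleft1,3,2,4\rright$, respectively $[1,3,2]$, lies above $a_1$ and $a_2$ but not above $a_1a_2$. This contradicts (1).

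In all other cases $a_1$ and $a_2$ lie in a parabolic subgroup of type $A_2$ or $B_2$, whose two Coxeter elements belong to $P$ and cover both. By (2), the first two atoms of $[a_2,\hat1]$ cover $a_1$ and $a_2$, so they have the same moved space. By Lemma \ref{mov} (iii), their only upper bound is $\hat1$. It does not cover them, since $P$ has rank at least three. This contradicts (1) for $[a_2,\hat1]$.
\end{proof}

\section{Cohen-Macaulayness}\label{cm}

We first complete the classification. The interval used below in type $D_4$ is the one found in \cite{ka}.

\begin{proof}[Proof of Theorem \ref{thclass}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every pure complex. For a dihedral group, the order complex of the absolute order is a join of three discrete sets, so it is vertex decomposable. The absolute order of a direct product is the product of the absolute orders. Hence (iv)$\Rightarrow$(i) follows from Theorem \ref{thvd} and Lemma \ref{prod}.

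If (iv) fails, then $W$ has a parabolic subgroup of type $D_4$, $H_3$ or $F_4$, and this subgroup is an order ideal of $\abs(W)$. To contradict (iii), it suffices to find in each of these three groups an element $w$ of maximal length such that the open interval $(e,w)$ is disconnected. All reflections of the group lie below such an element. We will divide them into at least two classes, so that the reflections below any coatom $tw$ of $[e,w]$ belong to a single class. Each element of $(e,w)$ then determines a class, and comparable elements determine the same class.

In types $D_4$ and $H_3$ take $w=-1$. The root lines split into three, respectively five, orthogonal frames, and orthogonal roots always belong to the same frame. Since $\mov(tw)$ is the hyperplane orthogonal to the root of $t$, the frames serve as classes.

In type $F_4$ every root subsystem of type $A_2$ is orthogonal to another one. Let $w$ be the product of Coxeter elements of two such subsystems, so that $w^2+w+1=0$. For any root $\alpha$, the plane $\Pi$ spanned by $\alpha$ and $w\alpha$ is $w$-stable, as is $\Pi^\perp$, and the roots in each of these planes form a system of type $A_2$. The sets $\Pi\cup\Pi^\perp$ thus divide the $48$ roots into four classes. If $t$ has root $\alpha$, then $\mov(tw)$ is spanned by $\Pi^\perp$ and a root in $\Pi$. The roots in $\mov(tw)$ form a parabolic subsystem of rank three which contains $A_1\times A_2$. It cannot have type $B_3$ or $C_3$, so it equals $A_1\times A_2$ and lies in $\Pi\cup\Pi^\perp$.
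\end{proof}

We turn to Theorem \ref{thD}. The required homology class will be represented by a cycle supported on the symmetric group.

By a \emph{flag} of $S_n$ we mean a maximal chain $\gamma=(w_1\prec\dots\prec w_{n-1})$ of $\abs(S_n)\sm\{e\}$. For $x\in\{1,\dots,n\}$, the \emph{$x$-trace} of $\gamma$ consists of the sequence $(\pi_x(w_1),\dots,\pi_x(w_{n-1}))$ together with the first element $w_j$ which moves $x$. A rational valued function on flags is \emph{$x$-admissible} if it depends only on the $x$-trace. Functions on flags are extended linearly to their rational linear combinations. Let $Z_n$ be the space of those linear combinations which are simplicial cycles. The next lemma is proved in the Appendix.

\begin{lemma}\label{key}
For every $n\ge4$ there is a nonzero linear functional $\lambda$ on $Z_n$ which, for each $x\in\{1,\dots,n\}$, is the restriction of an $x$-admissible function $F_x$.
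\end{lemma}

Fix $n\ge4$ and put $J=\J(D_n)$. Each element of $J$ has either two balanced cycles or none. Let $K$ be the ideal of elements of $D_n$ without balanced cycles. Its maximal elements are the paired $n$-cycles. Since $\lleft a_1,\dots,a_n\rright$ is covered by $[a_1,\dots,a_{n-1}][a_n]$, we have $S_n\subseteq K\subseteq J$. The homomorphism $p:B_n\to S_n$ which forgets signs preserves order and length on $K$, so it takes maximal chains of $\bar K$ to flags. For $x\in\{1,\dots,n\}$ let
\[K_x=K\cup\{w\in J:w(x)=-x\}.\]
This is an ideal of $J$, by the description of the covering relations in Section \ref{pre}.

\begin{lemma}\label{fold}
Let $\beta$ be a simplicial $(n-1)$-chain of $\bar K_x$ whose boundary is supported on $\bar K$. Then $F(p(\partial\beta))=0$ for every $x$-admissible function $F$.
\end{lemma}

\begin{proof}
Define $\varphi:K_x\to B_n$ as follows. If $v(x)=\pm x$, put $\varphi(v)=v$. Otherwise $v\in K$ has a cycle $\lleft a_1,\dots,a_m,x\rright$ with $m\ge1$, and we obtain $\varphi(v)$ by replacing this cycle with $[a_1,\dots,a_m][x]$. In that case $\varphi(v)=rv$ for the reflection $r=\lleft a_1,-x\rright$, and $\varphi(v)$ covers $v$.

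We check that $\varphi$ is order preserving. Let $v\preceq w$ in $K_x$ and put $y=\varphi(w)$, so that $v\preceq y$. We may assume that $\varphi(v)=rv$ as above. Then $w$ moves $x$, and so $y(x)=-x$. Thus $yv^{-1}$ sends $a_1$ to $-x$, which gives $r\preceq yv^{-1}$ by Lemma \ref{mov} (ii). It follows that
\[\ell(y\,\varphi(v)^{-1})=\ell(yv^{-1})-1=\ell(y)-\ell(\varphi(v)),\]
that is, $\varphi(v)\preceq y$.

The composite $\psi=\pi_x\circ\varphi$ is therefore order preserving. It preserves length on $K$, which contains all atoms of $K_x$. Hence $\psi$ maps $\bar K_x$ into the proper part of the stabilizer of $x$ in $B_n$. The order complex of this target has dimension $n-2$, so the induced chain map sends $\beta$, and thus also $\partial\beta$, to zero. In other words, the coefficients in $\partial\beta$ of the maximal chains of $\bar K$ with a given image under $\psi$ add up to zero.

It remains to show that, for a maximal chain $\gamma=(w_1\prec\dots\prec w_{n-1})$ of $\bar K$, the chain $\psi(\gamma)$ determines the $x$-trace of $p(\gamma)$. Put $w_0=e$. First, $\pi_x(p(w_i))=p(\psi(w_i))$ for all $i$. Next, the least $j$ such that $w_j$ moves $x$ is the least $j$ such that $\psi(w_j)$ has a balanced cycle. By Lemma \ref{proj} we have $\psi(w_{j-1})=w_{j-1}=\pi_x(w_j)$. If $\lleft a_1,\dots,a_m,x\rright$ is the cycle of $w_j$ through $x$, then $\psi(w_{j-1})^{-1}\psi(w_j)=[a_m]$. This determines $|a_m|$, and $p(w_j)$ is obtained from $p(w_{j-1})$ by inserting $x$ after $|a_m|$.
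\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $\lambda$ and $F_x$ be as in Lemma \ref{key} and choose $z\in Z_n$ with $\lambda(z)\ne0$. Suppose that $z$ is a boundary in $\bar J$. The group $G$ generated by $[1],\dots,[n]$ acts by conjugation on $J$, on $K$ and on each $K_x$, and $p$ is constant on its orbits. Averaging over $G$, we obtain a $G$-invariant rational $(n-1)$-chain $\beta$ of $\bar J$ such that $\partial\beta$ is supported on $\bar K$ and $p(\partial\beta)=z$.

Each Coxeter element of $D_n$ has exactly one cycle of the form $[x]$. Sorting the simplices of $\beta$ by their top elements, we write $\beta=\beta_1+\dots+\beta_n$, where $\beta_x$ is $G$-invariant and supported on $\bar K_x$. We claim that each $\partial\beta_x$ is supported on $\bar K$.

Let $\gamma$ be an $(n-2)$-simplex of $\bar K_x$ whose top element $w$ is not in $K$, so that $w(x)=-x$. Let $a(\gamma)$ be its coefficient in $\partial\beta_x$. If $w$ belongs to no $K_y$ with $y\ne x$, then $a(\gamma)$ is also the coefficient of $\gamma$ in $\partial\beta$, which is zero. This applies in particular if $w$ is a Coxeter element.

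Otherwise $w=[x][y]q$, where $q\in K$ fixes $x$ and $y$. Moreover, $\gamma=(w_1\prec\dots\prec w_{n-1}=w)$, with $\ell(w_i)=i$. Put $w_0=e$. Every root of $D_n$ in $\mov(w)$ lies in one of the orthogonal subspaces $\mov([x][y])$ and $\mov(q)$. Hence, in $\abs(D_n)$,
\[[e,w]\cong\bigl\{e,\ \lleft x,y\rright,\ \lleft x,-y\rright,\ [x][y]\bigr\}\times[e,q].\]
Let $i<j$ be the indices such that the first coordinate changes on reaching $w_i$ and $w_j$. There are exactly two elements strictly between $w_{i-1}$ and $w_{i+1}$. Let $\gamma'$ be obtained from $\gamma$ by replacing $w_i$ with the other one. Since $\partial\beta_x$ is a cycle which involves no Coxeter element, $a(\gamma')=-a(\gamma)$. If $j=i+1$, then $\gamma'$ is the conjugate of $\gamma$ by $[x]$, and $G$-invariance forces $a(\gamma)=0$. If $j>i+1$, then the indices of $\gamma'$ are $i+1$ and $j$, and $a(\gamma)=0$ by induction on $j-i$. This proves the claim.

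Each $p(\partial\beta_x)$ therefore belongs to $Z_n$, and Lemma \ref{fold} gives
\[\lambda(z)=\sum_{x=1}^n\lambda(p(\partial\beta_x))=\sum_{x=1}^nF_x(p(\partial\beta_x))=0,\]
a contradiction. So $z$ represents a nonzero class in $\widetilde H_{n-2}(\bar J;\Q)$. By the universal coefficient theorem, this homology group is nonzero over every field. Since $\Delta(\bar J)$ has dimension $n-1$, the theorem follows.
\end{proof}

There is no such example in smaller rank. For dihedral $W$, the order complex of $\J(W)$ is a join of discrete sets. By Theorem \ref{thvd} and Lemma \ref{prod}, only one group of rank at most three remains to be considered.

\begin{propo}\label{h3}
The poset $\J(H_3)$ is homotopy Cohen-Macaulay.
\end{propo}

\begin{proof}
Put $J=\J(H_3)$. Its closed intervals are shellable \cite{abw}, so we must show that $J_{>t}$ is connected for each reflection $t$ and that $\bar J$ is simply connected. We identify reflections with their mirrors, viewed as lines in the real projective plane. They cut the plane into triangular chambers. The elements of rank two in $J$ are the products of two walls of a chamber \cite[Lemma 1.4.3]{be}. Such a product lies above all mirrors through the common vertex of the two walls. The product of the three walls, in any order, is a Coxeter element.

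If a chamber has walls $r,s,t$, then each of $st,ts$ has a common upper bound in $J$ with each of $rt,tr$. Moving along the mirror $t$ from vertex to vertex, we see that $J_{>t}$ is connected.

Any two reflections $s,t$ are joined by a path $s\prec v\succ t$ with $v\in J$ of rank two. Its homotopy class $\langle s,t\rangle$ in $\bar J$ does not depend on $v$. It suffices to check this for mirrors which are consecutive around their common vertex. These are walls of a chamber with some third wall $r$, and the relations $w\preceq wr\succeq r$ contract the subposet $\{s,t,st,ts\}$ within $\bar J$. Since $(e,c)$ is connected for each Coxeter element $c$, every loop based at a reflection is homotopic to a product of such paths. Moreover, $\langle r,s\rangle\langle s,t\rangle=\langle r,t\rangle$ if the three mirrors share a vertex or bound a chamber.

Regard a mirror $t_0$ as the line at infinity and choose a generic linear height function on its complement. Call a vertex \emph{good} if $\langle t_0,s\rangle\langle s,t\rangle=\langle t_0,t\rangle$ for all mirrors $s,t$ through it. The vertices at infinity are good. At any other vertex, two consecutive downward rays bound a chamber whose other two vertices are lower or at infinity. If these are good, then the identity holds for the mirrors of the two rays. By induction on the height, all vertices are good, so every loop is trivial.
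\end{proof}

\section{The Euler characteristic}\label{euler}

The \emph{level} of a reflection of $B_n$ is the largest positive integer which it moves; this is the edge label used in \cite{ka}. A sequence of reflections is \emph{monotone} if its levels weakly increase, and \emph{reduced} if its roots are linearly independent.

We use two special cases of the formula of Goulden, Guay-Paquet and Novak for monotone Hurwitz numbers of genus zero \cite[Theorem 1.1]{ggn}. The number of monotone sequences of $m-1$ transpositions which generate $S_m$ is $(m-1)!\,C_{m-1}$, where $C_{m-1}$ is a Catalan number. The number of monotone sequences of $m$ transpositions which generate $S_m$ is
\begin{equation}\label{hur}
\frac{(m-1)!}{4}\sum_{i=1}^{m-1}\binom{2i}{i}\binom{2m-2i}{m-i}=(m-1)!\left(4^{m-1}-\binom{2m-1}{m}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theuler}]
Consider the associative algebra with basis $B_n$ in which the product of $u$ and $v$ is $uv$ if $\ell(uv)=\ell(u)+\ell(v)$, and zero otherwise. Let $X_j$ be the sum of the reflections of level $j$. Lemma \ref{proj} (i) gives the analogue
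\[\sum_{w\in B_n}w=(1+X_n)\cdots(1+X_1)\]
of an identity of Jucys \cite{ju}. The inverse of the left-hand side is $\sum_w\mu(e,w)\,w$, where $\mu$ is the M\"obius function. Inverting the right-hand side shows that $(-1)^{\ell(w)}\mu(e,w)$ counts the monotone reduced sequences with product $w$. Hence
\[\nu_n:=\sum_{w\in B_n}\mu(e,w)=-\tilde\chi\bigl(\abs(B_n)\sm\{e\}\bigr)\]
counts all monotone reduced sequences, those with $r$ terms having sign $(-1)^r$.

View $\lleft i,\pm j\rright$ as an edge with sign $\pm$ on the vertex set $\{1,\dots,n\}$, and $[i]$ as a loop. A sequence is reduced if and only if each component of its graph is of one of the three kinds below \cite{za}. We count the monotone sequences of each kind on $m$ given vertices.
\begin{itemize}
\item Trees. There are $2^{m-1}(m-1)!\,C_{m-1}$ sequences, each with $m-1$ terms.
\item Trees with one loop. These are the monotone reduced sequences whose product is a balanced $m$-cycle $c$. There are $2^{m-1}(m-1)!$ such cycles, and each arises $|\mu(e,c)|=\binom{2m-1}{m}$ times \cite{re}.
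\item Connected loopless graphs with exactly one circuit, which has an odd number of negative edges and may have length two. The number of sequences is $2^{m-1}$ times \eqref{hur}.
\end{itemize}
The last two kinds together give $8^{m-1}(m-1)!$ sequences, each with $m$ terms. Reflections in different components have different levels, so monotone sequences on the components merge in a unique way. By the exponential formula,
\[1+\sum_{n\ge1}(-1)^n\nu_n\frac{t^n}{n!}=\exp\Biggl(\,\sum_{m\ge1}\bigl(8^{m-1}-2^{m-1}C_{m-1}\bigr)\frac{t^m}{m}\Biggr).\]
We have $\sum_m8^{m-1}t^m/m=-\frac18\log(1-8t)$, and differentiation shows that $\sum_mC_{m-1}y^m/m=2y\,C(y)-\log C(y)$. Setting $y=2t$ completes the proof.
\end{proof}

\section{Appendix}

We prove Lemma \ref{key} by induction on $n$.

\subsection{The case $n=4$}
Each flag $(w_1\prec w_2\prec w_3)$ of $S_4$ has exactly one of the following types, for a unique ordering $(a,b,c,d)$ of $\{1,2,3,4\}$:
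\[\begin{array}{rlrl}
\text{I}:&(a\,b)\prec(a\,b\,c)\prec(a\,d\,b\,c),\qquad&
\text{II}:&(a\,b)\prec(a\,b\,c)\prec(a\,b\,d\,c),\\[2pt]
\text{III}:&(a\,b)\prec(a\,b\,c)\prec(a\,b\,c\,d),&
\text{IV}:&(a\,b)\prec(a\,b)(c\,d)\prec(a\,b\,c\,d).
\end{array}\]
Let $F$ take the values $0,1,-1,0$ on types I, II, III, IV, respectively, and let $\lambda$ be its restriction to $Z_4$.

The flags with a given pair $(w_1,w_2)$, or a given pair $(w_2,w_3)$, are either one each of types I, II and III, or two of type IV. The flags with a given pair $(w_1,w_3)$ are either one each of types II, III and IV, or two of type I. Thus $z=\sum_\gamma F(\gamma)\gamma$ is a cycle, and $\lambda(z)=48\ne0$.

Fix $x$ and define three functions on flags.
\begin{itemize}
\item On types I, II and III, let $f=-1$ if $x=a$ and $f=1$ if $x=b$. Let $f=0$ in all other cases.
\item If one can write $w_1=(i_1\,i_2)$ and $w_3=(i_1\,i_2\,i_3\,i_4)$, let $g=1$ for $x\in\{i_1,i_3\}$ and $g=-1$ for $x\in\{i_2,i_4\}$. Otherwise, that is on type I, let $g=0$.
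\item On type IV, let $h=-1$ if $x\in\{a,c\}$ and $h=1$ if $x\in\{b,d\}$. Let $h=0$ on the other types.
\end{itemize}
These functions depend only on $(w_1,w_2)$, on $(w_1,w_3)$ and on $(w_2,w_3)$, respectively. Hence they vanish on $Z_4$, and $F_x=F+f+g+h$ restricts to $\lambda$. The values of $F_x$ are as follows.
\[\begin{array}{c|rrrr}
 &\text{I}&\text{II}&\text{III}&\text{IV}\\ \hline
x=a&-1&1&-1&0\\
x=b&1&1&-1&0\\
x=c&0&0&0&0\\
x=d&0&2&-2&0
\end{array}\]
Let $w_j$ be the first element of the flag which moves $x$. If $j=3$, the $x$-trace determines the flag. If $j=2$, then $F_x=0$. If $j=1$, write $w_1=(x\,i)$. The flag has type IV exactly when $\pi_x(w_2)$ fixes $i$. Otherwise $\pi_x(w_2)=(i\,c)$, and the table shows that $F_x=-1$ if $\pi_x(w_3)=(i\,c\,d)$ and $F_x=1$ if $\pi_x(w_3)=(i\,d\,c)$. So $F_x$ is $x$-admissible.

\subsection{The inductive step}
Let $n\ge5$ and $t=(n-1\ \,n)$. Define a linear map $\kappa$ on the span of the flags of $S_n$ by
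\[\kappa(w_1\prec\dots\prec w_{n-1})=\begin{cases}(\pi_n(w_2)\prec\dots\prec\pi_n(w_{n-1})),&\text{if }w_1=t,\\ 0,&\text{otherwise.}\end{cases}\]
Every element above $t$ moves $n$, so in the first case the result is a flag of $S_{n-1}$. The map $\kappa$ passes to the link of the vertex $t$ and then applies a simplicial map. Hence $\kappa(Z_n)\subseteq Z_{n-1}$.

We claim that $\kappa(Z_n)=Z_{n-1}$. For a transposition $s$ which moves $n$ and a flag $\gamma=(v_1\prec\dots\prec v_{n-2})$ of $S_{n-1}$, put $v_0=e$ and form the prism
\[E_s(\gamma)=\sum_{i=0}^{n-2}(-1)^i\,(v_1\prec\dots\prec v_i\prec sv_i\prec\dots\prec sv_{n-2}).\]
In its boundary, the faces which omit $v_i$ or $sv_i$ from the $i$th term telescope to $\gamma$. Each of the remaining faces is independent of one of the elements $v_j$, so these faces cancel when $E_s$ is applied to a cycle. Thus $\partial E_s(z)=z$ for $z\in Z_{n-1}$. It follows that $E_t(z)-E_{(1\,n)}(z)$ belongs to $Z_n$, and $\kappa$ maps it to $z$. This proves the claim.

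Let $\lambda$ and $F_1,\dots,F_{n-1}$ be given by the lemma for $S_{n-1}$. Then $\lambda\circ\kappa$ is a nonzero functional on $Z_n$, and it is the restriction of each $F_x\circ\kappa$. Let $\gamma=(w_1\prec\dots\prec w_{n-1})$ be a flag of $S_n$. For every $x$, the $x$-trace of $\gamma$ determines $w_1$, because either $w_1$ is the first element which moves $x$, or $w_1=\pi_x(w_1)$. In particular, the $n$-trace determines $\kappa(\gamma)$, so $F_1\circ\kappa$ is $n$-admissible.

To show that $F_x\circ\kappa$ is $x$-admissible for $x<n$, we assume that $w_1=t$ and recover the $x$-trace of $\kappa(\gamma)$ from that of $\gamma$. The elements $\pi_x(\pi_n(w_i))=\pi_n(\pi_x(w_i))$ are determined. It remains to find the first element of $\kappa(\gamma)$ which moves $x$. Note that $n-1$ and $n$ lie in the same cycle of each $w_i$.

\smallskip
\noindent\textbf{Case 1:} $x<n-1$. Then $\pi_n(w_i)$ moves $x$ if and only if $w_i$ does. The required element is $\pi_n(w_j)$, where $w_j$ is the first element of $\gamma$ which moves $x$.

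\smallskip
\noindent\textbf{Case 2:} $x=n-1$. Then $\pi_n(w_i)$ moves $x$ if and only if the cycle of $w_i$ through $n-1$ and $n$ has a third entry, that is, if and only if $\pi_x(w_i)$ moves $n$. So the least such index $j$ is determined. Now $t$ is a cycle of $w_{j-1}$, and $w_j$ arises by merging it with another cycle. Therefore $n-1$ and $n$ are adjacent in a cycle of $w_j$, and the required element is $\pi_n(w_j)=t\,\pi_x(w_j)\,t$.

\smallskip
Thus $\lambda\circ\kappa$ has the properties stated in Lemma \ref{key}. \qed

\end{document}
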